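\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{{\left\lvert{#1}\right\rvert}}
\newcommand{\norm}[1]{{\left\lVert{#1}\right\rVert}}
\newcommand{\pa}{{\partial}}
\newcommand{\nd}{{\partial_N}}
\renewcommand\div{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Quasimodes in the wings of the stadium]{A short proof that quasimodes spread into the wings of the stadium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be an $L^2$-normalized Dirichlet quasimode of frequency $\lambda$ on
the Bunimovich stadium. Burq, Hassell and Wunsch gave lower bounds for a
weighted norm of $\nd u$ on the curved part of the boundary and for the $L^2$
norm of $u$ in the two wings. The latter bound is $C\lambda^{-4}$ for $o(1)$
quasimodes and $C\lambda^{-2}$ for eigenfunctions. We give a short,
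self-contained proof of their theorem, in which a single vector field replaces
the decomposition of the wings into three regions. The same proof improves
both bounds in the wings to $C\lambda^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Attaching a half-disc to each vertical side of the rectangle
$R=[-\alpha,\alpha]\times[-\beta,\beta]$ produces the Bunimovich stadium
$S=R\cup W$; the two half-discs making up $W$ are called the wings. The
billiard flow in $S$ is ergodic \cite{Bun}, and so a density one sequence of
Dirichlet eigenfunctions equidistributes \cite{GL}. Exceptional sequences
exist for almost every value of $\alpha/\beta$, by a theorem of Hassell
\cite{H}, and for almost every stadium with elliptical wings Li and Zworski
\cite{LZ} have found eigenfunctions that concentrate in the rectangle. This
note concerns the limits to such concentration: how small can an eigenfunction
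be in $W$?

We take $\beta$ as the unit of length, so that $\beta=1$. Write
$\Delta=-\pa_x^2-\pa_y^2$, let $N$ be the outward unit normal to $\pa S$, and
let $\norm{\cdot}$ and $\norm{\cdot}_W$ be the norms of $L^2(S)$ and $L^2(W)$.
We study solutions of
\begin{equation}\label{quasimode}
(\Delta-\lambda^2)u=f,\qquad u\in H^2(S)\cap H^1_0(S),\qquad \lambda\geq 1.
\end{equation}
A sequence of solutions with $\norm{u}=1$ and $\lambda\to\infty$ is an
$o(\lambda^{-j})$ quasimode if $\norm{f}=o(\lambda^{-j})$. The distance to the
rectangle is denoted by $w=\max(\abs{x}-\alpha,0)$.

Burq and Zworski \cite{BZ} showed that eigenfunctions keep a fixed amount of
mass in every neighbourhood of $W$. Burq, Hassell and Wunsch
\cite[Theorem 1.1]{BHW} then obtained control from the wings themselves. For
$\norm{u}=1$ they proved the boundary estimate \eqref{normderiv} below,
together with
\begin{equation}\label{BHW}
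\norm{f}^2+\lambda^8\norm{u}_W^2\geq C,\qquad
\lambda^2\norm{f}^2+\lambda^4\norm{u}_W^2\geq C.
\end{equation}
It follows that $\norm{u}_W\geq C\lambda^{-4}$ for $o(1)$ quasimodes and
$\norm{u}_W\geq C\lambda^{-2}$ for $o(\lambda^{-2})$ quasimodes. Two
refinements rest on an approximate separation of variables. Hillairet and
Marzuola \cite{HM} reached $C\lambda^{-(5+8\epsilon)/3}$ for eigenfunctions
whose eigenvalue stays at distance more than $\lambda^{-2\epsilon}$ from the
Dirichlet spectrum of $R$. Christianson \cite{Ch} showed that for an
$O(\lambda^{-\epsilon})$ quasimode at least one of $u$, $\lambda^{-1}u_x$,
$\lambda^{-2}u_{xx}$ has norm at least $C_\delta\lambda^{-2-\delta}$ in $W$,
for each $\delta>0$.

Our aim is a simpler proof of the theorem of \cite{BHW}. It comes out in the
following stronger form.

\begin{theorem}\label{main}
There is a $C>0$, depending only on $\alpha$, such that every solution of
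\eqref{quasimode} with $\norm{u}=1$ satisfies\footnote{The proof gives
$C=(1+\alpha)^{-4}/176$. For general $\beta$, a dilation replaces $\alpha$,
$\lambda$, $\norm{f}$ and the boundary integral by $\alpha/\beta$,
$\beta\lambda$, $\beta^2\norm{f}$ and $\beta^2$ times that integral.}
\begin{equation}\label{normderiv}
\norm{f}^2+\int_{\pa S\cap W}w\,\abs{\nd u}^2\,dl\geq C
\end{equation}
and
\begin{equation}\label{L2}
\norm{f}^2+\lambda^2\norm{u}_W^2\geq C.
\end{equation}
In particular both estimates \eqref{BHW} hold, and every $o(1)$ quasimode
satisfies, for large $\lambda$ and with $c=(C/2)^{1/2}$,
\[
\big\|w^{1/2}\nd u\big\|_{L^2(\pa S\cap W)}\geq c,\qquad
\norm{u}_W\geq c\lambda^{-1}.
\]
\end{theorem}

The short proof of \eqref{normderiv} is the one in \cite{BHW}, and, as there,
we pass to the wings by bounding the boundary integral from above. The
simplification lies in this second step, which is the bulk of \cite{BHW}.
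Those authors avoid terms on the interface $R\cap W$ by using a commutant that
vanishes there like $w^2$. As $w^2$ does not dominate $w$, they need a
boundary layer of width $\delta\lambda^{-2}$, and altogether three regions
with a commutant for each. We use one Lipschitz vector field, whose normal
component is exactly $w$. It leaves a single term to be dealt with, and this
term can be integrated by parts along the radii of the half-discs, a direction
tangent to the interface.

\section{Preliminaries}

We prove \eqref{normderiv} and \eqref{L2} with $C\norm{u}^2$ on the right and
without normalizing $u$. These inequalities add over real and imaginary parts,
so from now on $u$ and $f$ are real. We identify a vector field $A$ with the
operator $A\cdot\nabla$. The Dirichlet condition gives $\nabla u=(\nd u)N$ on
$\pa S$. The divergence theorem will be applied only to products of two $H^1$
functions with Lipschitz coefficients, which lie in $W^{1,1}$.

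Put $\sigma=\operatorname{sgn}x$ and
\[
E=(\sigma w,\,y).
\]
This field is Lipschitz, $\abs{E}\leq1$ on $S$, and $E=N$ on $\pa S$. On each
wing $E$ is the position vector measured from the centre of the disc. Its
differential there is the identity, and it is tangent to the diameter, so the
divergence theorem for $hE$ reads
\begin{equation}\label{radial}
\int_W (Eh+2h)=\int_{\pa S\cap W}h\,dl,\qquad h\in W^{1,1}(W).
\end{equation}

The first lemma is Rellich's identity \cite{R}, written so that only one
derivative falls on the vector field.

\begin{lemma}\label{lemma:rellich}
If $u$ solves \eqref{quasimode} and $A$ is a real Lipschitz vector field, then
\[
\int_{\pa S}(A\cdot N)\abs{\nd u}^2\,dl
=\int_S\Big(2\sum_{j,k}\pa_jA_k\,\pa_ju\,\pa_ku
+(\div A)\big(\lambda^2u^2-\abs{\nabla u}^2\big)-2f\,Au\Big).
\]
\end{lemma}

\begin{proof}
The field $2(Au)\nabla u+(\lambda^2u^2-\abs{\nabla u}^2)A$ has the integrand
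on the left as its normal component and, by \eqref{quasimode}, the integrand
on the right as its divergence.
\end{proof}

The second lemma says that differentiating $u_x$ costs one power of $\lambda$.
It follows at once from the classical inequality
\begin{equation}\label{convex}
\int_S u_{xy}^2\leq\int_S u_{xx}u_{yy},
\end{equation}
which holds on convex domains and is associated with Miranda, Talenti and
Kadlec; see \cite[Chapter 3]{G}. We include a proof for the stadium.

\begin{lemma}\label{lemma:gradient}
If $u$ solves \eqref{quasimode}, then
$\norm{\nabla u_x}\leq\lambda\norm{u_x}+\norm{f}$.
\end{lemma}

\begin{proof}
For $p,q\in H^1(S)$ the integral $\int_S(p_xq_y-p_yq_x)$ depends only on the
traces of $p$ and $q$, since it vanishes when either is in $C_c^\infty$, and
hence when either is in $H^1_0$. With $g=Eu\in H^1(S)$, the maps $\nabla u$
and $gE$ have the same trace. The Jacobian of $gE$ is $0$ on $R$ and
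$g\,Eg+g^2$ on $W$. So \eqref{radial} with $h=g^2/2$ gives
\[
\int_S(u_{xx}u_{yy}-u_{xy}^2)=\frac12\int_{\pa S\cap W}g^2\,dl\geq0,
\]
which is \eqref{convex}. Therefore
\[
\norm{\nabla u_x}^2\leq\int_S u_{xx}(u_{xx}+u_{yy})
=-\int_S u_{xx}(\lambda^2u+f)
\leq\lambda^2\norm{u_x}^2+\norm{f}\norm{\nabla u_x},
\]
and the lemma follows.
\end{proof}

\section{Proof of \eqref{normderiv}}

Set $L=1+\alpha$ and $B=\int_{\pa S\cap W}w\abs{\nd u}^2\,dl$. From
$\norm{u}^2=-2\int_S xuu_x$ we have the Poincar\'e inequality
\begin{equation}\label{poincare}
\norm{u}\leq2L\norm{u_x}.
\end{equation}
Following \cite{BHW}, take $A=x\pa_x$ in Lemma~\ref{lemma:rellich}. Here
$A\cdot N=\abs{x}w\leq Lw$. Since
$\norm{\nabla u}^2=\lambda^2\norm{u}^2+\int_S fu$, we get
\[
2\norm{u_x}^2\leq LB+\int_S f\,(u+2xu_x)\leq LB+4L\norm{f}\norm{u_x}.
\]
The last term is at most $\norm{u_x}^2+4L^2\norm{f}^2$, so
\begin{equation}\label{lower}
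\norm{u_x}^2\leq LB+4L^2\norm{f}^2.
\end{equation}
With \eqref{poincare}, this proves \eqref{normderiv}.

\section{Proof of \eqref{L2}}

Now take $A=wE$ in Lemma~\ref{lemma:rellich}. This field vanishes on $R$, and
$A\cdot N=w$. On $W$ we have $\nabla w=(\sigma,0)$,
$\pa_jA_k=w\delta_{jk}+E_k\,\pa_jw$ and $\div A=3w$. Thus
\[
B=2\int_W\sigma u_x\,Eu
+\int_W w\big(3\lambda^2u^2-\abs{\nabla u}^2-2f\,Eu\big).
\]
Because $w\leq1$ and $\abs{2f\,Eu}\leq f^2+\abs{\nabla u}^2$, the second
integral is at most $3\lambda^2\norm{u}_W^2+\norm{f}^2$. For the first, apply
\eqref{radial} to $h=\sigma uu_x$, which vanishes on $\pa S$:
\begin{equation}\label{cross}
\int_W\sigma u_x\,Eu=-\int_W\sigma u\,\big(E(u_x)+2u_x\big)
\leq\norm{u}_W\big(\norm{\nabla u_x}+2\norm{u_x}\big).
\end{equation}
Write $m=\lambda\norm{u}_W$. By Lemma~\ref{lemma:gradient} and $\lambda\geq1$,
the right side of \eqref{cross} is at most $3m\norm{u_x}+m\norm{f}$. Hence
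\[
B\leq6m\norm{u_x}+4m^2+2\norm{f}^2.
\]
Insert this in \eqref{lower} and use
$6Lm\norm{u_x}\leq\frac12\norm{u_x}^2+18L^2m^2$ to obtain
\[
\norm{u_x}^2\leq44L^2\big(\lambda^2\norm{u}_W^2+\norm{f}^2\big).
\]
With \eqref{poincare}, this proves \eqref{L2}. The remaining assertions of
Theorem~\ref{main} are immediate from \eqref{normderiv} and \eqref{L2}. \qed

\section{Concluding remarks}

Lemma~\ref{lemma:gradient} is needed only for the improved exponent. If the
textbook estimate $\norm{u}_{H^2(S)}\leq C\norm{\Delta u}$ is used in its
place, then \eqref{poincare} gives
$\norm{\nabla u_x}\leq C(\lambda^2\norm{u_x}+\norm{f})$, and the last lines of
the proof go through with $m=\lambda^2\norm{u}_W$. The outcome is
$\norm{f}^2+\lambda^4\norm{u}_W^2\geq C\norm{u}^2$, which already contains
both estimates \eqref{BHW}.

We do not claim that $\lambda^{-1}$ is the best possible rate. Nor does the
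argument address the question, raised in \cite{BHW}, of a polynomial lower
bound on a part of the wings at positive distance from $R$: the field $wE$ is
active right up to the interface.

\begin{thebibliography}{99}

\bibitem{Bun} L.~A. Bunimovich, \emph{On the ergodic properties of nowhere
dispersing billiards}, Comm. Math. Phys. \textbf{65} (1979), 295--312.

\bibitem{BHW} N.~Burq, A.~Hassell and J.~Wunsch, \emph{Spreading of quasimodes
in the Bunimovich stadium}, Proc. Amer. Math. Soc. \textbf{135} (2007),
1029--1037; arXiv:math/0507020.

\bibitem{BZ} N.~Burq and M.~Zworski, \emph{Bouncing ball modes and quantum
chaos}, SIAM Rev. \textbf{47} (2005), 43--49.

\bibitem{Ch} H.~Christianson, \emph{A non-concentration estimate for partially
rectangular billiards}, arXiv:1305.4653.

\bibitem{GL} P.~G\'erard and \'E.~Leichtnam, \emph{Ergodic properties of
eigenfunctions for the Dirichlet problem}, Duke Math. J. \textbf{71} (1993),
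559--607.

\bibitem{G} P.~Grisvard, \emph{Elliptic problems in nonsmooth domains},
Pitman, Boston, 1985.

\bibitem{H} A.~Hassell, \emph{Ergodic billiards that are not quantum unique
ergodic}, with an appendix by the author and L.~Hillairet, Ann. of Math. (2)
\textbf{171} (2010); arXiv:0807.0666.

\bibitem{HM} L.~Hillairet and J.~L. Marzuola, \emph{Nonconcentration in
partially rectangular billiards}, Anal. PDE \textbf{5} (2012), 831--854.

\bibitem{LZ} Z.~Li and M.~Zworski, \emph{Bouncing-ball modes in ergodic
billiards}, arXiv:2609.36501.

\bibitem{R} F.~Rellich, \emph{Darstellung der Eigenwerte von
$\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. \textbf{46} (1940),
635--636.

\end{thebibliography}

\end{document}
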